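\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb}

\newcommand{\vU}{{\mathfrak U}}
\newcommand{\vV}{{\mathfrak V}}
\newcommand{\vW}{{\mathfrak W}}
\newcommand{\vA}{{\mathfrak A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On join-irreducible products of varieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the product $\vU\vV$ of a non-trivial join-irreducible variety of groups $\vU$ and a variety $\vV$ need not be join-irreducible. This answers the weak version of the first half of Hanna Neumann's Problem~7, which Kov\'acs left open in 1974. Counterexamples exist for every non-trivial soluble $\vV$, with $\vU$ generated by a finite metabelian $p$-group. We also determine exactly when $\vU\vV$ is join-irreducible if $\vU$ is nilpotent and $\vV$ is nilpotent, metabelian, or soluble of finite exponent.
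\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A variety of groups is {\it join-irreducible} if it is not the join of two proper subvarieties. Must the product $\vU\vV$ of a non-trivial join-irreducible variety $\vU$ and an arbitrary variety $\vV$ be join-irreducible? Kov\'acs~\cite{Kovacs} records this question as a weak, but unsolved, version of the first half of Problem~7 in Hanna Neumann's book~\cite{HN}; see also the report~\cite{KN}. He proves that the answer is positive if $\vU$ is abelian, and also if the free groups of infinite rank of $\vU$ have no non-trivial abelian verbal subgroups. We know of no later progress. The part of Problem~7 about commutators of varieties, for which see Cossey~\cite{Cossey} and Dunwoody~\cite{Dunwoody}, is not treated here.

We prove that the answer is negative. More precisely, {\it for every non-trivial soluble variety $\vV$ and every $n\ge1$ there is a join-irreducible variety $\vU$, generated by a finite metabelian $p$-group, such that $\vU\vV$ is an irredundant join of $n+1$ subvarieties} (Theorem~\ref{Negative}). For instance, a counterexample is obtained with $\vV$ the variety of abelian groups of exponent $3$ and $\vU$ a variety of class $4$ and exponent dividing $8$.

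The obstruction comes from {\it multilinear words}: words whose values on the groups of $\vU$ are central and multiplicative in each variable. In characteristic $p$ such a word can have a consequence which is multilinear in fewer variables, because raising to the $p$-th power is additive. So multilinear words of different degrees can survive together in a join-irreducible variety $\vU$. In $\vU\vV$, however, an abelian group without $p$-torsion may act on the arguments of these words. The part of a word in which all arguments belong to different characters of that group then has no consequences of lower degree, and this splits $\vU\vV$.

For nilpotent $\vU$ and a wide class of soluble $\vV$ there is no other obstruction. {\it Let $\vU$ be non-trivial and nilpotent, and let $\vV$ be nilpotent, metabelian, or soluble of finite exponent. Then $\vU\vV$ is join-irreducible if and only if $\vU$ is join-irreducible and either all non-trivial multilinear words of $\vU$ have the same degree, or $\vU$ has exponent a power of a prime $p$ and every non-trivial abelian verbal subgroup of $F_\infty(\vV)$ contains an element of order $p$} (Theorem~\ref{Criterion}).

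Section~\ref{Words} is preparatory. The counterexamples are constructed in Sections~\ref{Splitting} and~\ref{Examples}. The two positive cases occupy Sections~\ref{OneDegree} and~\ref{pCase}. Each of these four sections ends with its own theorem, and Section~\ref{General} combines them.

We use the terminology of~\cite{HN}. The variety of all abelian groups is $\vA$, and that of abelian groups of exponent dividing $n$ is $\vA_n$. The absolutely free group on $x_1,x_2,\ldots$ is $F$, and $F_\infty(\vW)=F/\vW(F)$. The verbal subgroups of $F_\infty(\vW)$ are its fully invariant subgroups. They correspond to the subvarieties of $\vW$, with intersections corresponding to joins. Thus $\vW$ is join-irreducible if and only if any two non-trivial verbal subgroups of $F_\infty(\vW)$ intersect non-trivially. Endomorphisms are written on the right.

Several of our tools are classical. The alternating sums in Lemma~\ref{Separation} are the cross-effects of Eilenberg and Mac\,Lane~\cite{EM}. The deletion of variables in Lemma~\ref{Linearization} follows Higman~\cite{Higman}. Copies of a word in disjoint sets of variables are used as in the theory of discriminating groups~\cite{BNNN}. The dimension count in Theorem~\ref{OneDegreeTheorem} is modelled on Tamari's proof of the Ore condition for amenable groups~\cite{Tamari}, and Lemma~\ref{Support} adapts Artin's proof of the independence of characters.

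\section{Multilinear words and free groups of product varieties}
\label{Words}

\subsection{Multilinear words}
Throughout, $\vU$ is a non-trivial variety.

\begin{definition}
A word $m(x_1,\ldots,x_d)$, $d\ge1$, is {\it multilinear of degree $d$} on $\vU$ if, for every $S\in\vU$, its values in $S$ are central and it is a homomorphism in each argument. It is {\it non-trivial} if it is not a law of $\vU$. Modulo the laws of $\vU$, the multilinear words of degree $d$ form an abelian group $L_d$, which we write additively. Put
$$
\Deg(\vU)=\{d \mid L_d\ne0\},\qquad
\Deg_p(\vU)=\{d \mid L_d \text{ has an element of order } p\}.
$$
\end{definition}

The values of a multilinear word in $S$ depend only on the classes of the arguments in $S/S'$, so we allow these classes as arguments. If $\vU$ is nilpotent of class exactly $c$, then $[x_1,\ldots,x_c]$ shows that $c\in\Deg(\vU)$. In this case every $L_d$ is finitely generated, being a subgroup of a finitely generated nilpotent group.

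\begin{lemma}
\label{Nilpotent}
Let $\vU$ be nilpotent of class $c$.
\begin{enumerate}
\item For some $n\ge1$ the $n$-th powers in $F_\infty(\vU)$ generate a torsion-free subgroup.
\item If $\vU$ is join-irreducible, then either $F_\infty(\vU)$ is torsion-free and $\Deg(\vU)=\{c\}$, or $\vU$ has exponent a power of a prime $p$ and $\Deg(\vU)=\Deg_p(\vU)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nilpotent variety is generated by a finitely generated group $S$ \cite[Chapter~3]{HN}, and $S$ has a torsion-free normal subgroup of some finite index $n$. As $F_\infty(\vU)$ embeds in a cartesian power of $S$, we get~(1).

The subgroup in (1) and the torsion subgroup of $F_\infty(\vU)$ are verbal and intersect trivially. If $\vU$ is join-irreducible, one of them is trivial. If the first is trivial, then $F_\infty(\vU)$ has finite exponent and is the direct product of its Sylow subgroups. These are verbal, so only one prime $p$ occurs, and every $L_d$ is a $p$-group.

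Suppose that $F_\infty(\vU)$ is torsion-free. On the verbal subgroup of a multilinear word of degree $d$, the endomorphism $x_i\mapsto x_i^2$ $(i\ge1)$ raises every element to the power $2^d$. Words of different degrees therefore define verbal subgroups with trivial intersection. Hence only one degree occurs.
\end{proof}

\subsection{The free group of a product}
Let $\vV$ be any variety other than the variety of all groups; it may be trivial. We fix the notation
$$
R=\vV(F),\qquad G=F/R,\qquad H=F/\vU(R),\qquad N=R/\vU(R).
$$
Thus $G=F_\infty(\vV)$ and $H=F_\infty(\vU\vV)$. The group $R$ is free of infinite rank, so $N\cong F_\infty(\vU)$. Verbal subgroups of $N$ are verbal in $H$. Therefore {\it if $\vU\vV$ is join-irreducible, then so is $\vU$}. Conjugation makes $N/N'$ a right $\Z G$-module.

Let $\Omega$ be the free right $\Z G$-module on $e_1,e_2,\ldots$\,. We use the Magnus embedding~\cite{Magnus,Fox} in the following form. The homomorphism $F\to G\ltimes\Omega$ given by $x_j\mapsto (x_jR)\,e_j$ induces an injective homomorphism of modules
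$$
\mu:R/R'\to\Omega,
$$
whose cokernel is isomorphic to the augmentation ideal of $\Z G$. This ideal is a free abelian group, so {\it the image of $\mu$ is a direct summand of the abelian group $\Omega$}.

\begin{lemma}
\label{Fresh}
Let $\Sigma\subseteq G$ be finite and let $s\ge1$. There are $r_1,\ldots,r_s\in N/N'$ such that, for every $S\in\vU$, the elements $r_ig$ $(1\le i\le s,\ g\in\Sigma)$ can be sent to arbitrarily prescribed elements of $S/S'$ by a homomorphism $N\to S$.
\end{lemma}

\begin{proof}
Choose a finite set $X_0$ of generators of $F$ such that $\Sigma$ lies in the subgroup $G_0$ of $G$ which they generate. Take a member of a free basis of $R$. Permuting the generators of $F$, we obtain $s$ copies $r_1,\ldots,r_s$ of it, written in finite sets $X_1,\ldots,X_s$ such that $X_0,\ldots,X_s$ are pairwise disjoint. Each $r_i$ belongs to some basis of $R$. So there is a homomorphism $\lambda_i:\Omega\to\Z$ with value $1$ at $\mu(r_i)$.

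Let $G_i\le G$ be generated by $X_i$. Then $\mu(r_i)$ lies in $\Omega_i=\bigoplus_{x_j\in X_i}e_j\Z G_i$. Since $G_i\cap G_0=1$, the subgroups $\Omega_ig$ $(1\le i\le s,\ g\in\Sigma)$ are spanned by pairwise disjoint parts of the $\Z$-basis $\{e_jh \mid j\ge 1,\ h\in G\}$. Define $\lambda_{i,g}$ as $v\mapsto\lambda_i(vg^{-1})$ on $\Omega_ig$, and as zero on the other basis elements. It takes the value $1$ at $\mu(r_i)g$ and the value $0$ at all other $\mu(r_{i'})g'$ with $g'\in\Sigma$.

Given $a_{i,g}\in S/S'$, consider the homomorphism $r\mapsto\sum\lambda_{i,g}(\mu(r))\,a_{i,g}$ from $R$ to $S/S'$. It lifts to $S$ because $R$ is free, and the lift factors through $N$. So the classes of the $r_i$ in $N/N'$ are as required.
\end{proof}

Let $L_d[G^d]$ be the group of finite formal sums $t=\sum m_\gamma\gamma$, where $m_\gamma\in L_d$ and $\gamma=(\gamma_1,\ldots,\gamma_d)$ runs over the direct power $G^d$. The {\it values} of $t$ are the central elements
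$$
t(a_1,\ldots,a_d)=\prod_\gamma m_\gamma(a_1\gamma_1,\ldots,a_d\gamma_d),
\qquad a_1,\ldots,a_d\in N/N',
$$
of the group $N$.

\begin{lemma}
\label{Value}
Every non-zero $t\in L_d[G^d]$ has a non-trivial value.
\end{lemma}

\begin{proof}
Choose $\beta$ with $m_\beta\ne0$, and $a_1,\ldots,a_d\in N/N'$ with $m_\beta(a_1,\ldots,a_d)\ne1$. Let $\Sigma$ contain all coordinates of the points in the support of $t$. Lemma~\ref{Fresh} gives an endomorphism of $N$ which sends $r_i\beta_i$ to $a_i$, and the other $r_ig$ $(g\in\Sigma)$ to zero. It maps $t(r_1,\ldots,r_d)$ to $m_\beta(a_1,\ldots,a_d)$.
\end{proof}

\section{The case of an abelian verbal subgroup without $p$-torsion}
\label{Splitting}

\noindent
In this section $\vU$ need not be nilpotent. Let $p$ be a prime with $\Deg_p(\vU)\ne\varnothing$, and suppose that $G$ has a non-trivial abelian verbal subgroup $K$ without elements of order $p$.

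Put $M=N/N'N^p$. Since $\vU\supseteq\vA_p$, we have $M=R/R'R^p$, and $\mu$ embeds $M$ in the free $\F_pG$-module $\Omega/p\Omega$. A word $m\in L_d$ of order $p$ induces a homomorphism $\xi\mapsto m(\xi)$ from $M^{\otimes d}$ to the centre of $N$. All tensor products here are over $\F_p$.

The commutative algebra $\F_p[K^d]$ acts on $M^{\otimes d}$. For $k\in K$ let $k^{(i)}\in K^d$ have $k$ in place $i$ and $1$ elsewhere. Let $J_d$ be the ideal generated by all products
\begin{equation}
\label{delta}
\delta=\prod_{1\le i<j\le d}\bigl(k_{ij}^{(i)}-k_{ij}^{(j)}\bigr),
\qquad k_{ij}\in K.
\end{equation}
For each $d\in\Deg_p(\vU)$ fix a word $m_d\in L_d$ of order $p$, and put
$$
A_d=m_d\bigl(M^{\otimes d}J_d\bigr).
$$

\begin{lemma}
\label{Verbal}
$A_d$ is a non-trivial verbal subgroup of $H$.
\end{lemma}

\begin{proof}
An endomorphism of $H$ induces compatible endomorphisms of $M$ and of $G$, and the latter maps $K$ into $K$. So $M^{\otimes d}J_d$ is mapped into itself, and $A_d$ is fully invariant.

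Take for the $k_{ij}$ copies of a non-trivial element of $K$, written in pairwise disjoint sets of generators. Deleting generators shows that the groups $\langle k_{ij}\rangle$ generate their direct product. Thus $\delta$ is a tensor product of non-zero elements of the algebras $\F_p[\langle k_{ij}\rangle^d]$, and $\delta\ne0$. Hence $m_d\,\delta$ is a non-zero element of $L_d[G^d]$. Its values lie in $A_d$, and Lemma~\ref{Value} applies.
\end{proof}

\begin{lemma}
\label{Trace}
Let $Q$ be a finite abelian group of order prime to $p$, and let $\Sym(d)$ permute the coordinates of $Q^d$. There is $\theta\in\F_p[Q^d]$ such that
$$
\delta\sum_{\sigma\in\Sym(d)}\theta^\sigma=\delta
$$
for every product $\delta$ of the form~\eqref{delta} with $k_{ij}\in Q$.
\end{lemma}

\begin{proof}
The condition is a system of linear equations over $\F_p$ for the coefficients of $\theta$. So it is enough to solve it over a splitting field of $Q$. Over that field the group algebra of $Q^d$ is the algebra of all functions on $d$-tuples $(\chi_1,\ldots,\chi_d)$ of characters of $Q$. Each $\delta$ vanishes on the tuples with a repeated entry, and $\Sym(d)$ permutes the other tuples freely. Let $\theta$ be the characteristic function of a set of representatives for these free orbits.
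\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}
\label{Separation}
Let $B_d\le N$ be generated by all values of the words $m_e$ with $e\in\Deg_p(\vU)$ and $e<d$. Then $A_d\cap B_d=1$.
\end{lemma}

\begin{proof}
Let $\xi\in M^{\otimes d}J_d$. Write $\xi=\sum_h\xi_h\delta_h$, where $\xi_h\in M^{\otimes d}$ and the $\delta_h$ have the form~\eqref{delta}. The elements of $K$ occurring in the $\delta_h$ generate a finitely generated group $K_0$. Choose a finite-dimensional subspace $M_1\le M$ with $\xi\in M_1^{\otimes d}$.

The module $\Omega/p\Omega$ is free over $\F_pK_0$. In a basis of it, the elements of $M_1$ involve finitely many coordinates and finitely many elements of $K_0$. Since $K_0$ is abelian and has no $p$-torsion, these elements remain distinct in some finite quotient $Q$ of $K_0$ of order prime to $p$. Projecting to the relevant coordinates and passing to $Q$, we obtain a homomorphism of $K_0$-modules
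$$
\eta:M\to\overline M=(\F_pQ)^l
$$
which is injective on $M_1$. Choose an $\F_p$-linear map $\iota:\overline M\to M$ such that $\eta\iota$ is the identity on $M_1$.

Let $W$ be the subgroup of $N$ generated by $B_d$ and all values of $m_d$. It is an elementary abelian verbal subgroup of $N$, and we write it additively. Given $q=(q_1,\ldots,q_d)\in Q^d$, put $f_i=\eta q_i\iota$, a linear transformation of $M$. Since $N$ is relatively free, for each $I\subseteq\{1,\ldots,d\}$ there is an endomorphism $\alpha_I$ of $N$ which induces $\sum_{i\in I}f_i$ on $M$. Consider the operator
$$
\Delta_q=\sum_I(-1)^{d-|I|}\alpha_I
$$
on $W$. For $e\in\Deg_p(\vU)$, $e\le d$, and $\zeta\in M^{\otimes e}$, inclusion and exclusion give
$$
m_e(\zeta)\Delta_q
=m_e\Bigl(\zeta\sum_\tau f_{\tau(1)}\otimes\cdots\otimes f_{\tau(e)}\Bigr),
$$
where $\tau$ runs over the surjections $\{1,\ldots,e\}\to\{1,\ldots,d\}$. Hence $\Delta_q$ annihilates $B_d$, whereas
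$$
m_d(\xi)\Delta_q
=m_d\Bigl(\xi\,\eta^{\otimes d}\Bigl(\sum_{\sigma}q^\sigma\Bigr)\iota^{\otimes d}\Bigr).
$$

Take $\theta=\sum\theta_q\,q$ from Lemma~\ref{Trace}, and put $\Delta=\sum\theta_q\Delta_q$. As $\eta$ commutes with $K_0$, the element $\xi\eta^{\otimes d}=\sum_h(\xi_h\eta^{\otimes d})\delta_h$ is fixed by $\sum_\sigma\theta^\sigma$. Therefore
$$
m_d(\xi)\Delta=m_d\bigl(\xi(\eta\iota)^{\otimes d}\bigr)=m_d(\xi).
$$
But $\Delta$ annihilates $B_d$. So $m_d(\xi)$ is trivial if it lies in $B_d$.
\end{proof}

By Lemmas~\ref{Verbal} and~\ref{Separation}, the non-trivial verbal subgroups $A_d$ generate their direct product. Take $n\ge2$ of them, and form the $n$ products in which one factor is omitted. These products intersect trivially, while no $n-1$ of them do. Passing to the corresponding subvarieties, we obtain:

\begin{theorem}
\label{SplittingTheorem}
Suppose that $F_\infty(\vV)$ has a non-trivial abelian verbal subgroup without elements of order $p$, and that $\Deg_p(\vU)$ has at least $n\ge2$ elements. Then $\vU\vV$ is an irredundant join of $n$ subvarieties. In particular, it is not join-irreducible.
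\end{theorem}

\section{Join-irreducible varieties with words of several degrees}
\label{Examples}

\noindent
It remains to find join-irreducible varieties to which Theorem~\ref{SplittingTheorem} applies. Commutators are left-normed, and $[x,{}_k\,z]$ has $k$ entries $z$.

Fix a prime $p$ and an integer $n\ge1$, and put $c=p^n+2$. Let $S_0$ be the split extension of the additive group of $\F_p[\tau]/(\tau^c)$ by the automorphism $z_0$ of multiplication by $1+\tau$. This is a finite metabelian $p$-group of class $c$, whose derived subgroup has exponent $p$. Let $\vW$ be the variety which it generates. For $0\le j\le n$ put
$$
u_j=[x,\,y,\,{}_{p^{n-j}}\,z_1,\ldots,\,{}_{p^{n-j}}\,z_{p^j}].
$$
All these commutators have weight $c$, but $u_j$ has $p^j+2$ variables.

\begin{lemma}
\label{Frobenius}
The word $u_j$ is multilinear of degree $p^j+2$ on $\vW$, and $u_0$ is not a law of $\vW$.
\end{lemma}

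\begin{proof}
Let $S\in\vW$ and put $k=p^{n-j}$. The group $S'$ is a module over the commutative algebra $\F_p[S/S']$. In module notation,
$$
u_j=[x,y]\,(z_1-1)^k\cdots(z_{p^j}-1)^k .
$$
The values lie in $\gamma_c(S)$, so they are central. The word is a homomorphism in $x$ and in $y$, because $[x,y]$ is one modulo $\gamma_3(S)$. Since $k$ is a power of $p$,
$$
(zz'-1)^k=(z-1)^k+(z'-1)^k+(z-1)^k(z'-1)^k .
$$
The last summand contributes an element of $\gamma_{c+1}(S)=1$. So $u_j$ is also a homomorphism in each $z_i$.

In $S_0$ take for $x$ the identity element of the ring, and put $y=z_1=z_0$. Then $u_0$ has the value $\tau^{c-1}\ne0$.
\end{proof}

\begin{lemma}
\label{Minimal}
The variety $\vW$ has a join-irreducible subvariety $\vU$, generated by a finite $3$-generator group, such that
$$
\Deg_p(\vU)\supseteq\{3,\;p+2,\;\ldots,\;p^n+2\}.
$$
\end{lemma}

\begin{proof}
By Zorn's lemma, $F_\infty(\vW)$ has a verbal subgroup maximal among those which do not contain $u_0$. Let $\vU$ be the corresponding subvariety. Then $u_0$ is a law of every proper subvariety of $\vU$, but not of $\vU$. So $\vU$ is join-irreducible, and it is generated by any of its groups in which $u_0$ is not a law. One such group is its free group of rank $3$, which is finite.

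Identifying all the $z_i$ turns $u_j$ into $u_0$. Hence no $u_j$ is a law of $\vU$, and each of them has order $p$.
\end{proof}

Suppose that $F_\infty(\vV)$ has a non-trivial abelian verbal subgroup $K$. If $K$ has elements of a prime order $q$, they generate a verbal subgroup of exponent $q$. Otherwise $K$ is torsion-free. In either case the hypothesis of Theorem~\ref{SplittingTheorem} on $\vV$ holds for all primes $p$ with at most one exception. Together with Lemma~\ref{Minimal}, this settles the question of the Introduction.

\begin{theorem}
\label{Negative}
Let $\vV$ be a non-trivial soluble variety or, more generally, a variety such that $F_\infty(\vV)$ has a non-trivial abelian verbal subgroup. For every prime $p$, with at most one exception, and for every $n\ge1$, there is a join-irreducible variety $\vU$, generated by a finite metabelian $p$-group of class $p^n+2$, such that $\vU\vV$ is an irredundant join of $n+1$ subvarieties.
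\end{theorem}

\section{The case of a single degree}
\label{OneDegree}

\subsection{Linearization of laws}
From now on $\vU$ is nilpotent of class $c$. For a verbal subgroup $A$ of $H$, let $T_d(A)$ be the group of those $t\in L_d[G^d]$ all of whose values lie in $A$. It is invariant under left multiplication by $G^d$, since
$$
(\beta t)(a_1,\ldots,a_d)=t(a_1\beta_1,\ldots,a_d\beta_d).
$$
It is also invariant under the diagonal action on $G^d$ of any automorphism of $G$ induced by an automorphism of $H$. This includes conjugations and permutations of the generators.

\begin{lemma}
\label{Linearization}
If $A\ne1$, then $T_d(A)\ne0$ for some $d\ge1$.
\end{lemma}

\begin{proof}
Let $F^*$ be the free product of $F$ and a free group on $y_1,y_2,\ldots$\,. Extend the map $F\to G$ to $F^*$ by $y_i\mapsto1$, and let $R^*$ be its kernel. Put $H^*=F^*/\vU(R^*)$ and $N^*=R^*/\vU(R^*)$. Choose representatives $\tilde g\in F$ of the elements $g\in G$, with $\tilde1=1$. A free basis of $R$ together with all the $y_i^{\tilde g}$ is a free basis of $R^*$, and hence a $\vU$-free basis of $N^*$.

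Every endomorphism of $F^*$ compatible with the map to $G$ induces an endomorphism of $H^*$. Examples are the permutations of the $y_i$, and the deletion $\pi_i$ which kills $y_i$ and fixes the other generators. Also, fixing the $x_j$ and sending the $y_i$ to arbitrary elements of $N$ defines an epimorphism $H^*\to H$.

Let $A^*$ be the verbal subgroup of $H^*$ defined by the words which define $A$. The epimorphisms just described map $A^*$ onto $A$, so $A^*\ne1$. If $w\in A^*\setminus N^*$, then $[y_1,w]$ is non-trivial in $N^*/(N^*)'$. Thus $A^*\cap N^*\ne1$.

An element of $N^*$ killed by each of $\pi_1,\ldots,\pi_d$ lies in $\gamma_d(N^*)$. Indeed, for $k<d$ every commutator of weight $k$ in the basis is fixed by one of these deletions. So $\prod_{i\le d}(1-\pi_i)$ annihilates $\gamma_k(N^*)/\gamma_{k+1}(N^*)$. This operator fixes any class killed by all these deletions, and the assertion follows by induction on $k$.

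Hence there is a greatest $d\ge0$ for which some non-trivial $w\in A^*\cap N^*$ is killed by each of $\pi_1,\ldots,\pi_d$. Fix such a $w$. Permuting the $y_i$, we see that
\begin{equation}
\label{Max}
\text{an element of $A^*\cap N^*$ killed by $d+1$ distinct $\pi_i$ is trivial.}
\end{equation}
For $i>d$, applying this to $w(w\pi_i)^{-1}$ gives $w\pi_i=w$. We may therefore write
$$
w=v(\by_1,\ldots,\by_d;\bb).
$$
Here $v$ is a word, $\by_i=(y_i^{\tilde g})_{g\in\Sigma}$ for a finite set $\Sigma\subseteq G$, and $\bb=(b_1,\ldots,b_k)$ consists of distinct basis elements of $R$.

Next apply~\eqref{Max} to $[w,y_{d+1}]$ and, for $i\le d$, to
$$
v(\ldots,\by_i\by_{d+1},\ldots;\bb)\;v(\ldots,\by_{d+1},\ldots;\bb)^{-1}\,w^{-1}.
$$
The two values of $v$ here are the images of $w$ under $y_i\mapsto y_iy_{d+1}$ and $y_i\mapsto y_{d+1}$, so they lie in $A^*$. The resulting relations between free generators of $N^*$ are laws of $\vU$. Thus in every $S\in\vU$ the word $v$ has central values, and in each of its first $d$ blocks of variables it is a homomorphism defined on the direct power $S^\Sigma$.

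We now remove $\bb$. Choose $n$ such that the $b_l$ and the $\tilde g$ $(g\in\Sigma)$ are words in $x_1,\ldots,x_n$. Let $\varphi_j$ send $x_j$ to $x_jy_{d+j}$ and fix the other generators. Then $(w\varphi_j)w^{-1}$ is killed by $\pi_1,\ldots,\pi_d$ and $\pi_{d+j}$, so it is trivial. Hence $\varphi=\varphi_1\cdots\varphi_n$ fixes $w$. The entries of the $\by_i$ are replaced under $\varphi$ by conjugates in $N^*$, which does not affect $v$. Writing $\by=(\by_1,\ldots,\by_d)$, we get
\begin{equation}
\label{Constants}
v(\by;\bb)=v(\by;\bb\varphi).
\end{equation}

Each $b_l\varphi$ is a word in the basis of $R$ and the elements $y_{d+j}^{\tilde g}$. By the definition of $\mu$, the exponent sum of $y_{d+j}^{\tilde g}$ in it is the coefficient of $e_jg$ in $\mu(b_l)$. Put $B_0=\langle b_1,\ldots,b_k\rangle\le N^*$. As the image of $\mu$ is a direct summand of $\Omega$, there is a homomorphism $\Omega\to B_0/B_0'$ sending each $\mu(b_l)$ to $b_lB_0'$.

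Let $\psi$ be the endomorphism of $N^*$ which kills the basis of $R$, fixes the $y_i^{\tilde g}$ with $i\le d$, and sends $y_{d+j}^{\tilde g}$ to a representative in $B_0$ of the image of $e_jg$. Then $c_l=b_l\varphi\psi$ lies in $b_lB_0'$, and \eqref{Constants} gives
$$
v(\by;1,\ldots,1)=v(\by;c_1,\ldots,c_k).
$$
Consider the endomorphism of the $\vU$-free group $\langle\by,\bb\rangle$ which fixes $\by$ and sends $b_l$ to $c_l$. It is surjective because the group is nilpotent, and so injective because finitely generated nilpotent groups are Hopfian. It has the same value on $v(\by;\bb)$ and $v(\by;1,\ldots,1)$. Hence $w=v(\by;1,\ldots,1)$. In particular, $d\ge1$.

Expanding in each block, we obtain
$$
w=\prod_{\gamma\in\Sigma^d}m_\gamma\bigl(y_1^{\tilde\gamma_1},\ldots,y_d^{\tilde\gamma_d}\bigr)
$$
with $m_\gamma\in L_d$ not all zero. The epimorphisms $H^*\to H$ show that $\sum m_\gamma\gamma\in T_d(A)$.
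\end{proof}

\subsection{A dimension count}
Put $\Gamma=G^c$. Let $L$ be a finite-dimensional vector space over a field. For $E\subseteq\Gamma$, write $L[E]$ for the space of finite sums $\sum_{\gamma\in E}m_\gamma\gamma$ with $m_\gamma\in L$.

Let $T\le L[\Gamma]$ be a subspace invariant under left multiplication by $\Gamma$ and under permutations of the generators of $G$. The coefficients at $1$ of the elements of $T$ form a subspace $L(T)$ of $L$. By left invariance, $T\le L(T)[\Gamma]$.

\begin{lemma}
\label{Count}
For every $\varepsilon>0$ there is a finite set $\Sigma\subseteq\Gamma$ such that, for all finite $E\subseteq\Gamma$,
$$
\dim\bigl(T\cap L[E\Sigma]\bigr)\ge(1-\varepsilon)\,|E|\,\dim L(T).
$$
\end{lemma}

\begin{proof}
Choose elements of $T$ whose coefficients at $1$ form a basis of $L(T)$. Let $\Sigma_1$ be a finite set containing $1$ and their supports, and put $s=|\Sigma_1|$. Moving the generators involved to pairwise disjoint sets gives $n$ such families in $T$. They have the same coefficients at $1$, and are supported in sets $\Sigma_1,\ldots,\Sigma_n$ of size $s$ which meet pairwise only in $1$. Put $\Sigma=\bigcup\Sigma_j$.

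Order $E\Sigma$ by independent random labels, uniformly distributed in $[0,1]$. Call $\gamma\in E$ {\it good} if it is the greatest element of some $\gamma\Sigma_j$. The probability that a given $\gamma$ is not good is
$$
\int_0^1(1-u^{s-1})^n\,du .
$$
This is less than $\varepsilon$ for large $n$, independently of $E$. For such $n$, some linear order has at least $(1-\varepsilon)|E|$ good elements.

For each good $\gamma$, translate the appropriate family by $\gamma$. We get $\dim L(T)$ elements of $T\cap L[E\Sigma]$ whose supports have greatest point $\gamma$ and whose coefficients at $\gamma$ are linearly independent. The union of these families is linearly independent.
\end{proof}

\begin{theorem}
\label{OneDegreeTheorem}
Let $\vU$ be a join-irreducible nilpotent variety with $\Deg(\vU)=\{c\}$. If $F_\infty(\vV)$ is amenable, in particular if $\vV$ is soluble or locally finite, then $\vU\vV$ is join-irreducible.
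\end{theorem}

\begin{proof}
Let $A_1,A_2$ be non-trivial verbal subgroups of $H$. By Lemma~\ref{Linearization}, $T_c(A_i)\ne0$. We follow the alternative of Lemma~\ref{Nilpotent}. If $F_\infty(\vU)$ is torsion-free, put $T^{(i)}=T_c(A_i)$. If $\vU$ has $p$-power exponent, let $T^{(i)}$ consist of the elements of $T_c(A_i)$ annihilated by $p$. By Lemma~\ref{Value} it suffices to show that $T^{(1)}\cap T^{(2)}\ne0$.

The coefficients at $1$ of the elements of $T^{(i)}$ form a non-zero subgroup $\Lambda_i\le L_c$, invariant under permutations of the $c$ variables. We claim that $\Lambda_1\cap\Lambda_2\ne0$. The verbal subgroups of $F_\infty(\vU)$ defined by $\Lambda_1$ and $\Lambda_2$ intersect non-trivially. By Lemma~\ref{Linearization}, applied with trivial $\vV$, their intersection contains a non-trivial multilinear word $m$. Its degree must be $c$.

For each $i$, multilinearity lets us write $m(x_1,\ldots,x_c)$ as a product of elements $m'(x_{j_1},\ldots,x_{j_c})$ with $m'\in\Lambda_i$. Delete all $x_j$ with $j>c$, and then apply $\prod_{j\le c}(1-\rho_j)$, where $\rho_j$ deletes $x_j$. This fixes $m$, and retains just the factors in which $(j_1,\ldots,j_c)$ is a permutation of $(1,\ldots,c)$. So $m\in\Lambda_i$, which proves the claim.

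Regard the $T^{(i)}$ and $\Lambda_i$ as vector spaces over $\F_p$ or, in the torsion-free case, tensor them with $\Q$. This does not affect whether the intersections vanish. Put $l=\dim\Lambda_1+\dim\Lambda_2$, so that $\dim(\Lambda_1+\Lambda_2)\le l-1$. Choose $\varepsilon>0$ with
$$
(1-\varepsilon)l>(1+\varepsilon)(l-1).
$$
Let $\Sigma$ be the union of the sets given by Lemma~\ref{Count} for $T^{(1)}$ and $T^{(2)}$. Since $\Gamma$ is amenable, F{\o}lner's condition gives a finite non-empty set $E$ with $|E\Sigma|\le(1+\varepsilon)|E|$.

The space $(\Lambda_1+\Lambda_2)[E\Sigma]$ has dimension at most $(1+\varepsilon)(l-1)|E|$. The dimensions of its intersections with $T^{(1)}$ and $T^{(2)}$ add up to at least $(1-\varepsilon)l|E|$. So these intersections have a non-zero element in common.
\end{proof}

\section{The case of a self-centralizing verbal $p$-subgroup}
\label{pCase}

\noindent
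In this section $\vU$ is nilpotent of $p$-power exponent, $\vV$ is soluble, and $P$ is a verbal $p$-subgroup of $G$ of finite exponent with $C_G(P)\le P$. Recall that periodic soluble groups are locally finite. For a finite group $Q$, let $\nu(Q)$ be the sum of its elements.

Let $A\ne1$ be a verbal subgroup of $H$. Choose $d$ by Lemma~\ref{Linearization}, and let $T$ consist of the elements of $T_d(A)$ annihilated by $p$. Then $T\ne0$. We shall move the support of an element of $T$ into a $p$-subgroup.

\begin{lemma}
\label{Support}
Let $Z\le K\le P$ be verbal subgroups of $G$ with $K/Z$ abelian, and put $C=C_G(K/Z)$. Let $D$ be a normal subgroup of $G$ containing $P$. If $T$ has a non-zero element supported in $D^d$, then it has one supported in $(D\cap C)^d$.
\end{lemma}

\begin{proof}
Put $\Gamma_0=(D\cap C)^d$, and note that $K^d\le\Gamma_0$. Among the non-zero elements of $T$ supported in $D^d$, choose $t$ whose support meets as few cosets of $\Gamma_0$ as possible. After a translation, one of these cosets is $\Gamma_0$. Suppose that there is another.

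Take a finite subgroup $Z_0\le Z^d$ containing all ratios $\gamma'\gamma^{-1}$ of points of the support which lie in $Z^d$. The $p$-group $Z_0$ has a non-zero fixed vector in $\F_pZ_0\,t$. By minimality, the support of this vector meets the same cosets of $\Gamma_0$. Replacing $t$ by it, we may assume that
$$
t=\nu(Z_0)\sum_{\gamma\in\Sigma}m_\gamma\gamma ,
$$
where all $m_\gamma\ne0$ and the elements of $\Sigma$ are distinct modulo $Z^d$. Put $\Sigma_0=\Sigma\cap\Gamma_0$, and choose $\beta\in\Sigma\setminus\Gamma_0$.

For $k\in K$, acting diagonally, write $\gamma^k=\kappa_\gamma\gamma$ with $\kappa_\gamma\in K^d$. Modulo $Z^d$ the element $\kappa_\gamma$ depends only on $\gamma\Gamma_0$, and it is trivial for $\gamma\in\Gamma_0$.

As $k$ varies, $\kappa_\beta$ takes infinitely many values modulo $Z^d$. To see this, take a coordinate $g\notin C$ of $\beta$, and $k_0\in K$ with $[k_0,g^{-1}]\notin Z$. Let $k_1,k_2,\ldots$ be copies of $k_0$ in pairwise disjoint sets of generators not occurring in $g$. For each $i\ge1$, some endomorphism of $G$ fixes $g$, sends $k_i$ to $k_0$ and kills the other copies. As $Z$ is verbal, the elements $[k_i,g^{-1}]$ $(i\ge1)$ are distinct modulo $Z$. We may therefore fix $k$ with $\kappa_\beta\notin\Sigma_0\Sigma_0^{-1}Z^d$.

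Choose a finite subgroup $Z_1\le Z^d$ containing $Z_0^k$ and $\kappa_\beta Z_0\kappa_\beta^{-1}$, the elements $\kappa_\gamma$ with $\gamma\in\Sigma_0$, and the elements $\kappa_\gamma\kappa_\beta^{-1}$ with $\gamma\in\Sigma\cap\beta\Gamma_0$. Multiply $t^k$ and $\kappa_\beta t$ on the left by sums of left coset representatives of $Z_0^k$ and of $\kappa_\beta Z_0\kappa_\beta^{-1}$ in $Z_1$, respectively, and subtract. This gives
$$
t'=\nu(Z_1)\sum_{\gamma\in\Sigma}m_\gamma(\kappa_\gamma-\kappa_\beta)\gamma\;\in\;T.
$$
The support of $t'$ meets no new coset of $\Gamma_0$, and it misses $\beta\Gamma_0$. The part of $t'$ supported in $\Gamma_0$ is
$$
\nu(Z_1)\sum_{\gamma\in\Sigma_0}m_\gamma(\gamma-\kappa_\beta\gamma).
$$
It is non-zero, because the elements $\gamma$ and $\kappa_\beta\gamma$ $(\gamma\in\Sigma_0)$ are all distinct modulo $Z^d$. This contradicts the choice of $t$.
\end{proof}

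\begin{lemma}
\label{pSupport}
There is a locally finite $p$-subgroup $D\le G$, independent of $A$ and $d$, such that $T$ has a non-zero element supported in $D^d$.
\end{lemma}

\begin{proof}
Put $P_0=P$ and $P_j=P_{j-1}'P_{j-1}^{\,p}$. These subgroups are verbal in $G$, and $P_s=1$ for some $s$. Put
$$
D_0=G,\qquad D_j=\bigl(D_{j-1}\cap C_G(P_{j-1}/P_j)\bigr)P,\qquad D=D_s.
$$
Applying Lemma~\ref{Support} $s$ times gives a non-zero element of $T$ supported in $D^d$.

An element $g\in D$ acts on each $P_{j-1}/P_j$ as some element of $P$ does. So $g^{p^a}$ centralizes all these factors for some $a$. The factors have exponent $p$, so $g^{p^{a+s}}$ centralizes $P$ and hence lies in $P$. Thus $D$ is a soluble $p$-group.
\end{proof}

\begin{theorem}
\label{pTheorem}
Let $\vU$ be a join-irreducible nilpotent variety of $p$-power exponent. Let $\vV$ be soluble, and suppose that $F_\infty(\vV)$ has a verbal $p$-subgroup of finite exponent which contains its centralizer. Then $\vU\vV$ is join-irreducible.
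\end{theorem}

\begin{proof}
Let $A_1,A_2$ be non-trivial verbal subgroups of $H$. By Lemma~\ref{pSupport} there are a finite $p$-subgroup $Q\le G$ and elements $t_i\in T_{d_i}(A_i)$ of order $p$, supported in $Q^{d_i}$ $(i=1,2)$. The module $\F_p[Q^{d_i}]\,t_i$ has a non-zero fixed vector, which is of the form $m^{(i)}\nu(Q^{d_i})$ with $0\ne m^{(i)}\in L_{d_i}$. Writing $\nu=\nu(Q)$, we obtain
\begin{equation}
\label{Norms}
m^{(i)}(a_1\nu,\ldots,a_{d_i}\nu)\in A_i
\qquad\text{for all } a_1,\ldots,a_{d_i}\in N/N'.
\end{equation}

The verbal subgroups of $F_\infty(\vU)$ defined by $m^{(1)}$ and $m^{(2)}$ contain a common element $w\ne1$. Choose $s$ such that, for each $i$, the element $w$ is a product of values of $m^{(i)}$ and their inverses, with arguments among $x_1,\ldots,x_s$. Take $r_1,\ldots,r_s$ from Lemma~\ref{Fresh} with $\Sigma=Q$.

Let $\alpha:F_\infty(\vU)\to N$ send $x_j$ to a representative of $r_j\nu$ for $j\le s$. By~\eqref{Norms}, $w\alpha\in A_1\cap A_2$. Let $\beta:N\to F_\infty(\vU)$ send, modulo derived subgroups, $r_j$ to $x_j$ and $r_jg$ to zero for $1\ne g\in Q$. Then $\alpha\beta$ fixes $x_1,\ldots,x_s$ modulo the derived subgroup, and so it fixes $w$. Hence $w\alpha\ne1$.
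\end{proof}

\section{The general criterion}
\label{General}

\subsection{Nilpotent left factors and soluble right factors}
Under a mild finiteness condition, the hypotheses on $\vV$ in Theorems~\ref{SplittingTheorem} and~\ref{pTheorem} cover all possibilities.

\begin{lemma}
\label{Dichotomy}
Let $G=F_\infty(\vV)$ be soluble, and let its verbal $p$-subgroups have finite exponent. Then $G$ has either a verbal $p$-subgroup containing its centralizer, or a non-trivial abelian verbal subgroup without elements of order $p$.
\end{lemma}

\begin{proof}
The product $P$ of all verbal $p$-subgroups is a verbal $p$-subgroup, of exponent $p^a$ say. Its centralizer $C$ is verbal too. Indeed, let $g\in C$ and $k\in P$, and let $\alpha$ be an endomorphism of $G$. A copy $k'$ of $k$ in generators not occurring in $g$ commutes with $g$. Some endomorphism sends $g$ to $g\alpha$ and $k'$ to $k$, so $g\alpha$ commutes with $k$.

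Suppose that $C\not\le P$. Put $Z=C\cap P$, and let $K/Z$ be the last non-trivial term of the derived series of $C/Z$. Then $K$ is verbal in $G$. By the maximality of $P$, the abelian group $K/Z$ has no $p$-torsion. Also $Z$ is central in $K$ and has exponent dividing $p^a$. Therefore $x\mapsto x^{p^{a+1}}$ is an endomorphism of $K$ with kernel $Z$. Its image is a verbal subgroup of $G$ isomorphic to $K/Z$.
\end{proof}

The periodic verbal subgroups of $F_\infty(\vV)$ certainly have finite exponent if $\vV$ has. The same holds for nilpotent $\vV$, by Lemma~\ref{Nilpotent}(1). It also holds for metabelian $\vV$. Indeed, every metabelian variety is finitely based by Cohen's theorem~\cite{Cohen}. So for a periodic verbal subgroup $P$, each of the abelian groups $P'$ and $P/P'$ is generated by the values of finitely many words of finite order.

\begin{theorem}[{\sc Main Criterion}]
\label{Criterion}
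Let $\vU$ be a nilpotent variety of class $c\ge1$. Let $\vV$ be a soluble variety such that the periodic verbal subgroups of $F_\infty(\vV)$ have finite exponent. Then $\vU\vV$ is join-irreducible if and only if $\vU$ is join-irreducible and at least one of the following holds:
\begin{enumerate}
\item every non-trivial multilinear word of $\vU$ has degree $c$;
\item $\vU$ has exponent a power of a prime $p$, and every non-trivial abelian verbal subgroup of $F_\infty(\vV)$ contains an element of order $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
We saw in Section~\ref{Words} that $\vU$ has to be join-irreducible, so assume that it is. Condition (1) is sufficient by Theorem~\ref{OneDegreeTheorem}. Condition (2) is sufficient by Lemma~\ref{Dichotomy} and Theorem~\ref{pTheorem}.

If (1) fails, then by Lemma~\ref{Nilpotent} the exponent of $\vU$ is a power of a prime $p$, and $\Deg_p(\vU)$ has at least two elements. If (2) also fails, Theorem~\ref{SplittingTheorem} shows that $\vU\vV$ is not join-irreducible.
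\end{proof}

\begin{corollary}
\label{TwoNilpotent}
The product $\vU\vV$ of two non-trivial nilpotent varieties is join-irreducible if and only if $\vU$ is join-irreducible and either $\Deg(\vU)$ has one element, or the exponents of $\vU$ and $\vV$ are powers of the same prime.
\end{corollary}

\begin{proof}
If $\vV$ has $p$-power exponent, the condition on $F_\infty(\vV)$ in (2) holds. Otherwise $F_\infty(\vV)$ has a non-trivial verbal subgroup without $p$-torsion: a Sylow subgroup if the exponent is finite, and the subgroup of Lemma~\ref{Nilpotent}(1) if it is not. The last non-trivial term of the derived series of this subgroup violates (2).
\end{proof}

\subsection{Examples and problems}

\begin{example}
For $p=2$ and $n=1$, the group $S_0$ of Section~\ref{Examples} is the wreath product of a group of order $2$ by a cyclic group of order $4$. Let $\vU$ be minimal among the subvarieties of $\vW$ in which $[x,y,z,z]$ is not a law. It is join-irreducible, and $[x,y,z,z]$ and $[x,y,z_1,z_2]$ are non-trivial multilinear words of degrees $3$ and $4$. By Theorem~\ref{SplittingTheorem}, none of
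$$
\vU\vA_3,\qquad \vU\vA_6,\qquad \vU\vA,\qquad \vU\vA_3\vA_2
$$
is join-irreducible. By Theorem~\ref{pTheorem}, both $\vU\vA_2$ and $\vU\vA_2\vA_3$ are join-irreducible. For the last product take $P=\vA_3(G)$, which contains its centralizer by Lemma~\ref{Fresh} applied to $\vA_2\vA_3$.
\end{example}

\begin{example}
Let $\vU$ be a join-irreducible nilpotent variety of infinite exponent. By Lemma~\ref{Nilpotent} and Theorem~\ref{OneDegreeTheorem}, $\vU\vV$ is join-irreducible for every soluble or locally finite $\vV$. So for such $\vV$ every nilpotent counterexample has prime-power exponent, as those of Theorem~\ref{Negative} do.
\end{example}

Our positive results assume that $\vU$ is nilpotent and that $F_\infty(\vV)$ is amenable, while the counterexamples need an abelian verbal subgroup in $F_\infty(\vV)$. We do not know how far these assumptions can be relaxed.

\begin{problem}
Does Theorem~\ref{OneDegreeTheorem} hold without amenability, as it does for abelian $\vU$ by~\cite{Kovacs}?
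\end{problem}

\begin{problem}
Is there a variety $\vV$, other than the trivial variety and the variety of all groups, such that $\vU\vV$ is join-irreducible for every non-trivial join-irreducible $\vU$?
\end{problem}

\end{document}
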